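\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[A determining form for NLS at the optimal resolution]{A determining form for the damped driven nonlinear Schr\"odinger equation: general interpolants and the optimal resolution exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

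\begin{abstract}
We construct a determining form for the 1D nonlinear Schr\"odinger equation with damping $\gamma$ and force $f\in L^2$, using Fourier modes, volume elements or nodal values. For every $\eps>0$, the number of parameters is $O((\|f\|/\gamma)^{2+\eps})$ as $\|f\|\to\infty$ or $\gamma\to0$. The exponent $2$ is optimal for the feedback construction of the form: with fewer than $c(\|f\|/\gamma)^2$ modes it can fail for every value of the feedback parameter. We also reduce the bounds $O(\|f\|^{10})$ and $O(\gamma^{-12})$ on the number of determining modes to $O(\|f\|^{2+\eps})$ and $O(\gamma^{-2-\eps})$.
\end{abstract}
\maketitle

\section{Introduction}

The damped, driven, nonlinear Schr\"odinger equation (NLS), \eqref{NLS}, describes the envelope of a wave in a focusing medium that absorbs energy and is pumped from outside. It arises in plasma physics and, with a detuning term, as the model of Lugiato and Lefever for an optical cavity \cite{LL}.

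Ghidaglia \cite{Gh} showed that the periodic problem has a finite dimensional weak attractor, and gave explicit bounds on the number of degrees of freedom in \cite{Gh2}. Wang \cite{Wang} proved that the attraction is strong in $H^2$. The regularity of the global attractor $\mathcal A$ was studied in \cite{Goubet,HR,Mol,OT}. Finitely many Fourier modes are \emph{determining}, a notion due to Foias and Prodi \cite{FP}: they distinguish any two trajectories in $\mathcal A$ (see \cite{Goubet,HR}). For analytic forces, two nearby nodes do the same \cite{OT}. For general determining functionals we refer to \cite{KKZ}.

A \emph{determining form} is an ordinary differential equation in a Banach space of trajectories of finitely many parameters, from which the attractor can be recovered. Foias, Jolly, Kravchenko and Titi introduced such equations for the 2D Navier--Stokes equations \cite{Form1,Form2}. The form in \cite{Form2} rests on a Lipschitz map $W$, defined on a ball of trajectories by the feedback control of \cite{AOT,AT}, and it accepts general interpolants.

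Jolly, Sadigov and Titi \cite{JST} carried this construction over to the NLS, and later to the Korteweg--de Vries equation \cite{JST2}. Their analysis is confined to Fourier modes. The number of modes that they require for the NLS grows like $\mu^4$ in the feedback parameter $\mu$ and at least like $\gamma^{-19.5}$ in the damping \cite[Remark 4.3]{JST}. For the determining modes alone they obtain $O(\|f\|^{10})$ and $O(\gamma^{-12})$, improving on the orders $\|f\|^{12}$ and $\gamma^{-12.5}$ that they extract from \cite{Goubet}. We know of no better explicit bounds.

In this paper we construct the form for general interpolants, with $O((\|f\|/\gamma)^{2+\eps})$ parameters, uniformly for all large $\mu$. We then show that the exponent $2$ cannot be lowered. It reflects the length $R^{-2}$ at which dispersion balances the nonlinearity for a bump of $L^2$ norm $R=\|f\|/\gamma$. The same upper bound holds for the determining modes. For these our lower bound has exponent $1$, and that gap remains open.

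The proof works with time derivatives, which commute with every interpolant and annihilate the rough force. We bound all time derivatives on $\mathcal A$ at their natural scale by means of the conservation laws of Zakharov and Shabat \cite{ZS}. (The corresponding laws were used for the damped Korteweg--de Vries equation in \cite{GMR}.) We then separate positive and negative time frequencies in the linearized feedback equation. This shows that its solutions decay when the coefficients vary slowly, even if the coefficients are much larger than $\gamma$.

Section 2 fixes the notation, and Section 3 states the results. Section 4 contains the a priori estimates. The map $W$ is built in Section 5 and the determining form in Section 6. Section 7 treats the determining modes, and Section 8 proves the lower bounds.

\section{Preliminaries}

Let $L,\gamma>0$. We consider
\begin{equation}\label{NLS}
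iu_t+u_{xx}+|u|^2u+i\gamma u=f,\qquad x\in\R/L\mathbb Z,
\end{equation}
where $0\ne f\in L^2$ does not depend on time. All function spaces are periodic in $x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and put $\|\phi\|_{H^q}=\|(1-\partial_x^2)^{q/2}\phi\|$ and $\cN(\phi)=|\phi|^2\phi$. The trajectories in the global attractor are the solutions $u\in C_b(\R,H^2)$ of \eqref{NLS}. We denote their set by $\cK$. Define
\begin{equation}\label{param}
R=\frac{\|f\|}{\gamma},\qquad G=LR^2,\qquad \kappa=R^2+\frac1L+\sqrt\gamma .
\end{equation}
Since $\frac12\frac d{dt}\|u\|^2+\gamma\|u\|^2=\im(f,u)$, we have $\|u(t)\|\le R$ for $u\in\cK$.

The change of scale
\begin{equation}\label{scale}
u_\ell(t,x)=\ell u(\ell^2t,\ell x)
\end{equation}
preserves the form of \eqref{NLS}. It replaces $(L,\gamma,R,\kappa)$ by $(L/\ell,\ell^2\gamma,\ell^{1/2}R,\ell\kappa)$ and leaves $G$ unchanged. For $L\ge1$, the embeddings $H^1\subset L^\infty$ and $L^1\subset H^{-1}$, and the algebra property of $H^q$, $q\ge1$, hold with constants independent of $L$.

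An \emph{interpolant} of resolution $h$ is a complex linear map $J:H^1\to L^2$, with finite dimensional range $E$, such that
\begin{equation}\label{interp}
\|\phi-J\phi\|\le h\|\phi_x\|.
\end{equation}
Since $\dim E<\infty$, there is $b\ge1$ such that every $v\in E$ can be written as
\begin{equation}\label{lift}
v=J\psi,\qquad \|\psi\|+h\|\psi_x\|\le b\|v\|.
\end{equation}
In each of the following examples $b$ is an absolute constant.
\begin{enumerate}
\item The projection $P_m$ onto $H_m=\operatorname{span}\{e^{2\pi ijx/L}:|j|\le m\}$, with $h=L/(2\pi(m+1))$.
\item Averaging over $M$ equal cells, with $h=L/(\pi M)$.
\item Piecewise linear interpolation at $M$ equally spaced nodes, with $h=L/(\pi M)$.
\end{enumerate}
Indeed, take $\psi=v$ in (1) and (3), and one bump function per cell in (2). We denote the adjoint of $J$ by $J^*:L^2\to H^{-1}$.

We use the following classical fact (see \cite{ZS} and \cite[Part I, Chapter I, \S4]{FT}). For each integer $q\ge1$, smooth periodic solutions of $i\phi_t+\phi_{xx}+\cN(\phi)=0$ conserve a functional
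\begin{equation}\label{Eq}
\cE_q(\phi)=\|\phi\|^2+\|\partial_x^q\phi\|^2+\re\int_0^L\pi_q\,dx .
\end{equation}
Here $\pi_q$ is a polynomial in $\phi,\bar\phi$ and their derivatives, independent of $L$. Each of its monomials has some degree $d\ge4$ and contains $2q+2-d$ derivatives in all.

\section{The statements of the main results}

For a trajectory $w$ put
\[
|w|_j=\max_{0\le l\le j}\ \kappa^{-2l}\sup_{s\in\R}\|\partial_s^lw(s)\|.
\]
Given $\eps>0$, fix the integers
\begin{equation}\label{pnk}
p=\lceil2+1/\eps\rceil,\qquad n=p+1,\qquad k=3n+2+4p(n+2),
\end{equation}
and the Banach spaces
\[
X=C_b^k(\R,E),\quad |v|_X=|v|_k,\qquad\quad Y=C_b^n(\R,H^1),\quad |w|_Y=|w|_n+h|w_x|_n .
\]
For $v\in X$ we consider the feedback equation, understood in $H^{-1}$,
\begin{equation}\label{feed}
iw_s+w_{xx}+|w|^2w+i\gamma w=f-i\mu J^*(Jw-v),\qquad s\in\R.
\end{equation}
For modes and volume elements the last term is $-i\mu(Jw-v)$, so for $J=P_m$ this is the equation of \cite{JST}. For nodal values the feedback consists of point forces at the nodes.

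We begin with the determining property.

\begin{theorem}\label{thm:modes}
For every $\eps>0$ there is $c>0$, depending only on $\eps$, such that every interpolant with
\begin{equation}\label{res}
h\kappa\Big(\frac{\kappa^2}{\gamma}\Big)^{\eps}\le c
\end{equation}
is determining. That is, if $u,\tilde u\in\cK$ and $Ju(t)=J\tilde u(t)$ for all $t\in\R$, then $u=\tilde u$.
\end{theorem}

\begin{remark}
Condition \eqref{res} asks for $C_\eps L\kappa(\kappa^2/\gamma)^\eps$ modes, cells or nodes. As $\eps$ is arbitrary, $O(\|f\|^{2+\eps})$ of them suffice as $\|f\|\to\infty$, and $O(\gamma^{-2-\eps})$ suffice as $\gamma\to0$.
\end{remark}

The main result gives a determining form at the same resolution.

\begin{theorem}\label{thm:main}
Let $\eps>0$. There are constants $c>0$ and $C_0,C_1\ge1$, depending only on $\eps$ and $b$, with the following property. Assume \eqref{res} and
\begin{equation}\label{mu}
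\mu\ge\frac{b^2}{\gamma h^4}.
\end{equation}
Put $\rho=C_0R$, and fix $u^*\in\cK$, for instance a steady state.
\begin{enumerate}
\item If $|v|_X\le4\rho$, then \eqref{feed} has exactly one solution $w=W(v)\in Y$ with $|w|_n\le C_1\rho$.
\item For every $u\in\cK$ we have $|Ju|_X\le\rho$ and $W(Ju)=u$.
\item If $|v|_X,|\tilde v|_X\le4\rho$, then $|W(v)-W(\tilde v)|_Y\le C_1|v-\tilde v|_X$.
\item The vector field of the determining form
\begin{equation}\label{form}
\frac{dv}{dt}=-|v-JW(v)|_0^2\,(v-Ju^*)
\end{equation}
is Lipschitz on the ball $\mathcal B=\{v\in X:|v-Ju^*|_X<3\rho\}$. This ball is forward invariant, and every solution in it converges to a steady state. The map $u\mapsto Ju$ is a bijection from $\cK$ onto the set of steady states in $\mathcal B$.
\end{enumerate}
\end{theorem}

When $v$ is constant in $s$, uniqueness forces $W(v)$ to be constant too. Stationary solutions can therefore be used to test the theorem.

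\begin{theorem}\label{thm:lower}
Let $J=P_m$. There are absolute constants $c_2,C_2>0$ for which the following hold. In {\rm(1)} and {\rm(2)}, let $L,\gamma>0$, let $N$ be a positive integer with $1+\gamma L^2\le c_2N^2$, and take
\[
f=i\gamma\xi e^{i\xi x},\qquad \xi=2\pi N/L,\qquad\text{so that}\quad G=4\pi^2N^2 .
\]
\begin{enumerate}
\item If $m<\sqrt G/(2\pi)$, then $P_m$ is not determining.
\item If $m\le c_2G$, then the following assertion is false for every $\mu\ge0$ and every $R'\in[R,\infty]$: for each $v\in H_m$ with $\|v\|\le R$, equation \eqref{feed} has exactly one stationary solution with $\|w\|\le R'$, and $v\mapsto w$ is Lipschitz in $L^2$.
\item For all $L>0$, $m\ge3$ and $\mu>0$ there are $\gamma$ and $f$, with $L\kappa\le C_2m$ and $\kappa^2\le C_2\gamma$, and a steady state $u^*$ of \eqref{NLS}, with this property. No neighborhood of $P_mu^*$ in $H_m$ carries an $L^2$-Lipschitz map $v\mapsto w$ to stationary solutions of \eqref{feed} that takes $P_mu^*$ to $u^*$.
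\end{enumerate}
\end{theorem}

\begin{remark}
By item (2), the exponent $2$ in Theorem \ref{thm:main} is optimal, both as $\|f\|\to\infty$ with $\gamma,L$ fixed and as $\gamma\to0$ with $\|f\|,L$ fixed. This does not depend on how time derivatives are weighted in $X$. Indeed, $\xi e^{i\xi x}$ is a steady state of norm $R$. So for $m\ge N$, a ball about $0$ that contains $P_m\cK$ contains all the data in (2), while for $m<N$ the failure occurs at $v=0$. Item (3) shows that, if $\gamma$ may vary, \eqref{res} is sharp up to a constant even when $W$ is wanted only near $P_m\cK$.

Two limitations should be noted. First, in comparison with \cite{JST}, our $X$ has more time derivatives, and uniqueness is asserted in a ball of trajectories that contains $\cK$, not among all bounded solutions. Second, for the determining property alone we only place the optimal exponent of $\|f\|/\gamma$ in $[1,2]$; see Remark \ref{rk:steady}.
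\end{remark}

\section{A priori estimates}

The scaling \eqref{scale} replaces $(h,\mu)$ by $(h/\ell,\ell^2\mu)$ and preserves $b$, \eqref{res} and \eqref{mu}. In the first two subsections we assume
\begin{equation}\label{unit}
h=1,\qquad 0<\gamma\le1,\qquad \mu\ge b^2/\gamma,
\end{equation}
and $C$ denotes absolute constants. Put
\[
A=\partial_x^2+i\gamma+i\mu J^*J:H^1\to H^{-1},\qquad A'=A-i\gamma/2 .
\]

\subsection{Elliptic bound}

\begin{lemma}\label{lem:ell}
For $\tau\ge-\frac14$ the operator $A-\tau$ is invertible, and $\phi=(A-\tau)^{-1}g$ satisfies
\[
\|\phi\|_{H^1}\le C\|g\|_{H^{-1}},\qquad\text{and}\qquad \mu\|J\phi\|^2\le C\gamma\|g\|^2\quad\text{if }g\in L^2.
\]
The same holds for $A'$. Moreover, $\|A^{-1}\mu J^*v\|_{H^1}\le Cb\|v\|$ for $v\in E$.
\end{lemma}

\begin{proof}
By \eqref{interp}, $\|\phi\|^2\le2\|J\phi\|^2+2\|\phi_x\|^2$. As $\mu\ge1$,
\begin{align*}
(\im-\re)\langle(A-\tau)\phi,\phi\rangle&=\|\phi_x\|^2+(\tau+\gamma)\|\phi\|^2+\mu\|J\phi\|^2\\
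&\ge\tfrac14\|\phi_x\|^2+(\tau+\tfrac38)\|\phi\|^2 .
\end{align*}
The Lax--Milgram lemma gives invertibility and the first bound. For $g\in L^2$ we also get $|\tau|\|\phi\|\le C\|g\|$. Test the equation with the function $\psi$ given by \eqref{lift} for $v=J\phi$:
\[
\mu\|J\phi\|^2\le\big(\|g\|+\|\phi_x\|+(|\tau|+1)\|\phi\|\big)\,b\|J\phi\|\le Cb\|g\|\|J\phi\|.
\]
Hence $\mu\|J\phi\|^2\le Cb^2\mu^{-1}\|g\|^2\le C\gamma\|g\|^2$. The proof for $A'$ is the same. Finally, if $v=J\psi$, then $A^{-1}i\mu J^*v=\psi-A^{-1}(\psi_{xx}+i\gamma\psi)$.
\end{proof}

On the domain $\{\phi\in H^1:A\phi\in L^2\}$ the operator $iA$ has a bounded inverse, and $\re(iA\phi,\phi)\le-\gamma\|\phi\|^2$. By the Lumer--Phillips theorem it generates a semigroup on $L^2$ with $\|e^{isA}\|\le e^{-\gamma s}$.

\subsection{Decay for the linear feedback equation}

We study mild solutions of
\begin{equation}\label{lin}
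i\delta_s+A\delta+B\delta=g,\qquad B\delta=V\delta+U\bar\delta .
\end{equation}
Here $V,U\in C_b(\R,L^\infty)$ and $V$ is real. We call such a $B$ a \emph{potential}, and put $|B|=\sup_{s,x}(|V|+|U|)$. The \emph{time spectrum} of a function is the support of its Fourier transform in $s$, where $e^{i\tau s}$ has frequency $\tau$.

\begin{proposition}\label{prop:decay}
There is an absolute constant $c_0>0$ with the following property. Let $p\ge1$ be an integer, and let $B=B_0+B_1$ be a sum of potentials. Suppose that the coefficients of $B_0$ have time spectrum in $[-\frac1{4p},\frac1{4p}]$, and that
\[
|B_0|\le c_0\gamma^{1/(2p)},\qquad |B_1|\le c_0\gamma .
\]
Then the solutions of \eqref{lin} with $g=0$ satisfy
\begin{equation}\label{decay}
\|\delta(s)\|\le C\gamma^{-1}e^{-\gamma(s-s_0)/2}\|\delta(s_0)\|,\qquad s\ge s_0.
\end{equation}
Consequently, for $g\in C_b(\R,L^2)$, equation \eqref{lin} has a unique solution $\cG g\in C_b(\R,L^2)$, and $|\cG g|_0\le C\gamma^{-2}|g|_0$.
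\end{proposition}

\begin{proof}
Let $\|\cdot\|_*$ and $(\cdot,\cdot)_*$ be the norm and inner product of $L^2(\R,L^2)$. On this space define $TF(s)=-i\int_{-\infty}^se^{i(s-s')A'}F(s')\,ds'$.

\emph{Step 1.} We claim that if $\delta=TF$ and $g=F+B\delta$, then
\begin{equation}\label{L2est}
\|\delta\|_*\le C\gamma^{-1}\|g\|_* .
\end{equation}
It suffices to treat $B=B_0$, since $B_1\delta$ can then be absorbed for small $c_0$. Put $\beta=|B|$ and $\sigma=1/(4p)$. The Fourier transform in time gives $(A'-\tau)\hat\delta(\tau)=\hat F(\tau)$ for almost every $\tau$.

Let $e_j$ be the $\|\cdot\|_*$ norm of the part of $\delta$ with frequencies $|\tau|\le j\sigma$. The frequencies $|\tau|\le j\sigma$ of $B\delta$ come only from frequencies $|\tau|\le(j+1)\sigma$ of $\delta$. So Lemma \ref{lem:ell} gives $e_j\le C\|g\|_*+C\beta e_{j+1}$ for $1\le j\le p$. For small $c_0$, iteration yields
\begin{equation}\label{e1}
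e_1\le2C\|g\|_*+(C\beta)^p\|\delta\|_*\le2C\|g\|_*+\gamma^{1/2}\|\delta\|_* .
\end{equation}

Let $\delta_+$ and $\delta_-$ be the parts of $\delta$ with $\tau>0$ and $\tau<0$. Then
\[
D_\pm:=\tfrac\gamma2\|\delta_\pm\|_*^2+\mu\|J\delta_\pm\|_*^2=\im(F,\delta_\pm)_* .
\]
Lemma \ref{lem:ell} applies to all positive frequencies, so
\begin{equation}\label{Dplus}
D_+\le C\gamma\|F\|_*^2\le C\gamma\big(\|g\|_*^2+\beta^2\|\delta\|_*^2\big).
\end{equation}
Since $V$ is real,
\[
\im(B\delta,\delta_--\delta_+)_*=\im\iint\Big(2V\delta_+\overline{\delta_-}+U\,\overline{\delta_-}^{\,2}-U\,\overline{\delta_+}^{\,2}\Big)\,dx\,ds .
\]
In each of the three terms, the two factors coming from $\delta$ have time spectrum in the same half-line, and the coefficient has time spectrum in $[-\sigma,\sigma]$. Thus only frequencies $|\tau|\le\sigma$ of $\delta$ contribute, and
\[
D_--D_+\le\|g\|_*\|\delta\|_*+4\beta e_1^2.
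\]
With \eqref{e1} and \eqref{Dplus} we obtain
\[
\tfrac\gamma2\|\delta\|_*^2\le D_-+D_+\le C\|g\|_*^2+\|g\|_*\|\delta\|_*+Cc_0\gamma\|\delta\|_*^2 ,
\]
which proves \eqref{L2est}.

\emph{Step 2.} Take $s_0=0$. Step 1 applies to $\lambda B$ for $0\le\lambda\le1$. The real linear operators $I+\lambda BT$ on $L^2((0,\infty),L^2)$ are therefore uniformly bounded below. By the method of continuity, $I+BT$ is onto.

Let $\delta$ solve \eqref{lin} with zero right-hand side. As $|B|\le1$, we have $\|\delta(s)\|\le e^{s-s'}\|\delta(s')\|$ for $s\ge s'$. Choose a smooth $\chi$ that equals $0$ for $s\le0$ and $1$ for $s\ge1$. Then $y=\chi e^{\gamma s/2}\delta$ solves
\[
iy_s+A'y+By=g:=i\chi'e^{\gamma s/2}\delta,\qquad y(0)=0 .
\]
By uniqueness for this initial value problem, $y=T(I+BT)^{-1}g$. Hence $\|y\|_*\le C\gamma^{-1}\|\delta(0)\|$. For $s\ge2$, the growth bound on $[s-1,s]$ gives $\|\delta(s)\|\le Ce^{-\gamma s/2}\|y\|_*$. For $s\le2$ it gives \eqref{decay} directly. The last assertion follows from Duhamel's formula.
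\end{proof}

\begin{corollary}\label{cor:slow}
Suppose that $\kappa^p\le\gamma$ and $|\partial_s^jB|\le K\kappa^{1+2j}$ for $0\le j\le p$. If $\kappa$ is small enough in terms of $K$ and $p$, then the conclusions of Proposition \ref{prop:decay} hold.
\end{corollary}

\begin{proof}
Take a real Schwartz function $\varphi$ whose Fourier transform is supported in $[-\frac1{4p},\frac1{4p}]$ and equals $1$ near $0$. Let $B_0=\varphi*B$, the convolution being in time. Then $|B_0|\le C_pK\kappa\le c_0\kappa^{1/2}\le c_0\gamma^{1/(2p)}$. The moments of $\varphi$ of positive order vanish, so Taylor's formula gives $|B-B_0|\le C_pK\kappa^{1+2p}\le c_0\gamma$.
\end{proof}

\subsection{Smoothness in time}

We now drop \eqref{unit}. The next lemma is qualitative. Results of this kind go back to Hale and Raugel \cite{HR}, and we include a short proof.

\begin{lemma}\label{lem:smooth}
If $u\in\cK$, then $\partial_t^ju\in C_b(\R,H^2)$ for every $j$.
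\end{lemma}

\begin{proof}
In this proof the constants $K$ may depend on $u$, $j$ and all the parameters. Let $B\delta=2|u|^2\delta+u^2\bar\delta$. Since $u\in C_b(\R,H^2)\cap C_b^1(\R,L^2)$, the coefficients of $B$ are uniformly continuous with values in $L^\infty$. So $B$ is within $c_0\gamma$ of a potential with compact time spectrum.

Take $J=P_m$ and rescale with $\ell=h$. This multiplies $\gamma$, the potentials and the time frequencies by $h^2$. For large $m$ and $\mu$, Proposition \ref{prop:decay} therefore applies with $p=1$. Adding $i\mu P_m\delta$ to both sides, we see that if $\delta,g\in C_b(\R,L^2)$ satisfy
\begin{equation}\label{var}
i\delta_t+\delta_{xx}+i\gamma\delta+B\delta=g,
\end{equation}
then $|\delta|_0\le K(|g|_0+|P_m\delta|_0)$.

Suppose that $\partial_t^lu\in C_b(\R,H^2)$ for $l<j$ and that $y=\partial_t^ju\in C_b(\R,L^2)$. This is true for $j=1$. Then $y$ solves \eqref{var} with a right-hand side $g_j$ that is cubic in the derivatives of order less than $j$. So $g_j\in C_b^1(\R,L^2)$, and $P_my_t$ is bounded. The difference quotient $\Delta y=(y(\cdot+\eta)-y)/\eta$ solves \eqref{var} with right-hand side $\Delta g_j-(\Delta B)y(\cdot+\eta)$. Hence, uniformly in $\eta$,
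\[
|\Delta y|_0\le K\big(1+\sup_t\|\Delta u\|_{L^\infty}\big).
\]
For $j\ge2$ the right-hand side is bounded. For $j=1$, equation \eqref{NLS} gives $\|\Delta u\|\le K$ and $\|\Delta u\|_{H^2}\le K(1+|\Delta y|_0)$. Thus $\|\Delta u\|_{L^\infty}\le K(1+|\Delta y|_0)^{1/4}$, and $|\Delta y|_0$ is again bounded.

It follows that $y_t\in L^\infty(\R,L^2)$, and then that $y\in L^\infty(\R,H^2)$. Now $y_t$ solves the linear Schr\"odinger equation with a source in $L^\infty(\R,L^2)$, so it is continuous in $L^2$. By \eqref{var}, $y$ is continuous in $H^2$. This completes the induction.
\end{proof}

\subsection{Time derivative bounds}

\begin{lemma}\label{lem:cons}
Let $L\ge1$ and let $q\ge1$ be an integer. There are $\eta_q,C>0$, depending only on $q$, with the following property. If $w\in C_b^1(\R,H^{q+2})$ solves $iw_t+w_{xx}+\cN(w)+i\gamma w=r$ and $\sup_t\|w\|_{H^q}\le\eta_q$, then
\[
\sup_t\|w\|_{H^q}\le C\gamma^{-1}\sup_t\|r\|_{H^q}.
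\]
\end{lemma}

\begin{proof}
After integration by parts, no factor of $\pi_q$ in \eqref{Eq} carries more than $q-1$ derivatives. So $\int\pi_q$ is a sum of bounded multilinear forms on $H^q$ of degree at least four. For small $\|\phi\|_{H^q}$ it follows that
\[
C^{-1}\|\phi\|_{H^q}^2\le\cE_q(\phi)\le\cE_q'(\phi)\phi,\qquad |\cE_q'(\phi)\psi|\le C\|\phi\|_{H^q}\|\psi\|_{H^q}.
\]
Conservation means that $\cE_q'(\phi)(i\phi_{xx}+i\cN(\phi))=0$ for smooth $\phi$, and by density for $\phi\in H^{q+2}$. Therefore
\[
\frac d{dt}\cE_q(w)=\cE_q'(w)(-\gamma w-ir)\le-\frac\gamma2\cE_q(w)+\frac C\gamma\|r\|_{H^q}^2 .
\]
Apply Gronwall's lemma from $t=-\infty$.
\end{proof}

The lemma does not apply to $u$ itself, because $f$ is only in $L^2$. We first correct $u$ by a term of the size of $f$.

\begin{proposition}\label{prop:time}
For every integer $k\ge1$ there is $C$, depending only on $k$, such that
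\[
|u|_k+\kappa^{-1}|u_x|_k+\kappa^{-2}|u_{xx}|_k\le CR\qquad\text{for all }u\in\cK .
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $k$. Write
\[
\|w\|_{j,q}=\max_{l\le j}\sup_t\|\partial_t^lw\|_{H^q}.
\]
We first find $\eta,C_*>0$ such that, when $\kappa\le1$,
\begin{equation}\label{boot}
\|u\|_{k,2}\le\eta\quad\Longrightarrow\quad\|u\|_{k,2}\le C_*R .
\end{equation}
Note that $\kappa\le1$ implies $L\ge1$, $\gamma\le1$ and $R\le1$. With $S=(1-\partial_x^2)^{-1}$, define
\begin{equation}\label{wj}
w_0=u,\qquad r_j=(i\partial_t+\partial_x^2+i\gamma)w_j+\cN(w_j),\qquad w_{j+1}=w_j+Sr_j .
\end{equation}
Then $r_0=f$, and the identity $\partial_x^2S=S-I$ gives
\begin{align}
w_{j+1}&=S\big[(1+i\gamma+i\partial_t)w_j+\cN(w_j)\big],\label{wrec}\\
r_{j+1}&=(1+i\gamma+i\partial_t)Sr_j+\cN(w_j+Sr_j)-\cN(w_j).\label{rrec}
\end{align}
By \eqref{wrec} and Lemma \ref{lem:smooth}, all time derivatives of $w_j$ lie in $C_b(\R,H^{2j+2})$.

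Assume $\|u\|_{k,2}\le\eta\le1$. Each recursion trades one time derivative for two space derivatives. Since $f$ is independent of time, $\|r_0\|_{k+1,0}=\gamma R$. By induction and the algebra property,
\begin{equation}\label{up}
\|w_j\|_{k-j,2j+2}\le C\eta\quad(j\le k),\qquad \|r_j\|_{k+1-j,2j}\le C\gamma R\quad(j\le k+1).
\end{equation}
Equation \eqref{NLS} gives $\gamma R=\|f\|\le C\eta$, so $w_{k+1}=w_k+Sr_k$ satisfies $\|w_{k+1}\|_{0,2k+2}\le C\eta$. For small $\eta$, Lemma \ref{lem:cons} with $q=2k+2$ improves this to $\|w_{k+1}\|_{0,2k+2}\le CR$. Thus
\begin{equation}\label{down}
\|w_j\|_{k-j,2j+2}\le CR
\end{equation}
holds for $j=k$.

Suppose that \eqref{down} holds for some $j\ge1$. Solving the definition of $r_j$ in \eqref{wj} for $\partial_tw_j$ and using \eqref{up}, we get $\|w_j\|_{k-j+1,2j}\le CR$. Since $w_{j-1}=w_j-Sr_{j-1}$, this gives \eqref{down} for $j-1$. At $j=0$ we reach \eqref{boot}.

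Now let the parameters be arbitrary, and put $\ell_0=\kappa^{-1}\min\{1,(\eta/(2C_*))^2\}$. For $\ell\le\ell_0$, \eqref{boot} applies to $u_\ell$, and $C_*\ell^{1/2}R\le\eta/2$. So $\|u_\ell\|_{k,2}$ takes no value in $(\eta/2,\eta]$. By Lemma \ref{lem:smooth}, this norm is continuous in $\ell$ and tends to $0$ as $\ell\to0$. It therefore stays below $\eta$, and $\|u_{\ell_0}\|_{k,2}\le C_*\ell_0^{1/2}R$. Undoing the scaling gives the result.
\end{proof}

\section{The map $W$}

We prove items (1)--(3) of Theorem \ref{thm:main}. Rescale with $\ell=h$. Then \eqref{res}, \eqref{mu} and \eqref{param} give \eqref{unit}, together with
\begin{equation}\label{small}
\kappa\le c,\qquad \kappa^p\le\gamma\le\kappa^2,\qquad R^2\le\kappa,\qquad L\ge1 .
\end{equation}
Write $[w]_j=|w|_j+|w_x|_j$, so that $|w|_Y=[w]_n$ and $|Jw|_j\le[w]_j$. We have
\begin{equation}\label{rules}
[w_s]_{j-1}\le\kappa^2[w]_j,\qquad [\cN(w)-\cN(\tilde w)]_j\le C\big([w]_j+[\tilde w]_j\big)^2[w-\tilde w]_j\quad(j\le k).
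\end{equation}
By Proposition \ref{prop:time}, we can fix $C_0\ge1$, depending only on $\eps$, such that
\begin{equation}\label{rho}
[u]_k\le\rho=C_0R\qquad\text{for all }u\in\cK .
\end{equation}
In particular $\rho^2\le C_0^2\kappa$. In this section the constants $C$ may depend on $\eps$ and $b$, and $c$ is chosen last.

\begin{proposition}\label{prop:unique}
Let $C_1\ge1$ and $|v|_X\le4\rho$. If $c$ is small enough in terms of $\eps$, $b$ and $C_1$, then \eqref{feed} has at most one solution $w\in Y$ with $|w|_n\le C_1\rho$.
\end{proposition}

\begin{proof}
Here constants may also depend on $C_1$. Such a solution satisfies
\[
w=A^{-1}\big(f+i\mu J^*v-iw_s-\cN(w)\big).
\]
We use Lemma \ref{lem:ell} and the inequality $\|\phi_1\phi_2\phi_3\|_{H^{-1}}\le C\|\phi_1\|\|\phi_2\|\|\phi_3\|_{H^1}$. As $n=p+1$, they give $[w]_p\le C\rho+C\rho^2[w]_p$. Hence $[w]_p\le C\rho$.

The difference $\delta=w-\tilde w$ of two such solutions solves \eqref{lin} with $g=0$ and
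\begin{equation}\label{VU}
V=|w|^2+|\tilde w|^2,\qquad U=w\tilde w .
\end{equation}
It is a classical solution, since $\delta_s$ and $A\delta$ lie in $C_b(\R,L^2)$. Moreover $|\partial_s^jB|\le C\rho^2\kappa^{2j}\le C\kappa^{1+2j}$ for $j\le p$. By Corollary \ref{cor:slow}, $\delta=0$.
\end{proof}

\begin{theorem}\label{thm:W}
There is $C_1\ge1$ such that, for small $c$ and $|v|_X\le4\rho$, equation \eqref{feed} has a solution $W(v)\in Y$, and
\[
|W(v)|_Y\le C_1\rho,\qquad |W(v)-W(\tilde v)|_Y\le C_1|v-\tilde v|_X .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an approximate solution.} We use an iteration of the kind that produces approximate inertial manifolds \cite{FMT}. For $|v|_X\le8\rho$, put $a_{-1}=0$ and
\[
a_{l}=A^{-1}\big(f+i\mu J^*v-i\partial_sa_{l-1}-\cN(a_{l-1})\big),\qquad 0\le l\le k .
\]
By Lemma \ref{lem:ell}, $[a_0]_k\le C'\rho$ with $C'=C'(b)$. By \eqref{rules} and induction, for small $c$,
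\[
[a_l-a_{l-1}]_{k-l}\le(C\kappa)^lC'\rho,\qquad [a_l]_{k-l}\le2C'\rho .
\]
Take $l=k-n-2$ and $a=a_l$. The residual is
\[
r:=ia_s+Aa+\cN(a)-f-i\mu J^*v=i\partial_s(a_l-a_{l-1})+\cN(a_l)-\cN(a_{l-1}).
\]
Therefore
\begin{equation}\label{ar}
[a]_{n+1}\le C\rho,\qquad [r]_{n+1}\le C\kappa^{k-n-1}\rho .
\end{equation}
Both $a$ and $r$ are real polynomial maps of $v$, of degree at most $3^k$. We apply Markov's inequality for polynomials on segments in the ball $|v|_X\le8\rho$. For $|v|_X,|\tilde v|_X\le4\rho$, with tildes marking the objects built from $\tilde v$, it gives
\begin{equation}\label{arlip}
[a-\tilde a]_{n+1}\le C|v-\tilde v|_X,\qquad [r-\tilde r]_{n+1}\le C\kappa^{k-n-1}|v-\tilde v|_X .
\end{equation}

\emph{Step 2: the linearized equation.} By \eqref{ar}, Corollary \ref{cor:slow} applies to $Bz=2|a|^2z+a^2\bar z$. Let $\cG$ be the resulting solution operator. Let
\[
Z=C_b^{n+1}(\R,L^2)\cap C_b^n(\R,H^1),
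\]
with its usual unweighted norm. By the Leibniz rule, $Z$ is an algebra.

Let $g\in Z$ and $z=\cG g$. Taking difference quotients, and using \eqref{decay} and dominated convergence, we find $z_s=\cG(g_s-B_sz)$. Repeating this gives $|\partial_s^jz|_0\le C\gamma^{-2(j+1)}\|g\|_Z$ for $j\le n+1$. A continuously differentiable mild solution is classical, so $z=A^{-1}(g-iz_s-Bz)\in C_b^n(\R,H^1)$. By \eqref{small},
\[
\|\cG g\|_Z\le C\Gamma\|g\|_Z,\qquad \Gamma:=\kappa^{-2p(n+2)} .
\]
The integer $k$ in \eqref{pnk} was chosen so that $\Gamma^2\kappa^{k-n-1}=\kappa^{2n+1}$.

\emph{Step 3: the correction.} The function $w=a+z$ solves \eqref{feed} if
\[
z=-\cG\big(r+Q(a,z)\big),\qquad Q(a,z)=\bar az^2+2a|z|^2+|z|^2z .
\]
Consider the right-hand side on the ball $\|z\|_Z\le\zeta:=\kappa^{2n}\rho/\Gamma$. Its value at $0$ has norm at most $C\kappa\zeta$, and its Lipschitz constant is at most $C\Gamma\zeta=C\kappa^{2n}\rho$. For small $c$ it is a contraction of this ball. The fixed point satisfies $[z]_n\le C\kappa^{-2n}\zeta\le C\rho$. We set $W(v)=a+z$.

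For two data $v,\tilde v$ we have
\[
z-\tilde z=-\cG\big(r-\tilde r+(B-\tilde B)\tilde z+Q(a,z)-Q(\tilde a,\tilde z)\big).
\]
Absorbing the term $Q(a,z)-Q(a,\tilde z)$ and using \eqref{arlip}, we get
\[
\|z-\tilde z\|_Z\le C\Gamma\big([r-\tilde r]_{n+1}+\zeta[a-\tilde a]_{n+1}\big)\le C\kappa^{2n}|v-\tilde v|_X .
\]
Thus $[z-\tilde z]_n\le C|v-\tilde v|_X$. Together with \eqref{arlip}, this is the Lipschitz bound.
\end{proof}

Theorem \ref{thm:W} and Proposition \ref{prop:unique} give items (1) and (3) of Theorem \ref{thm:main}. Every $u\in\cK$ solves \eqref{feed} with $v=Ju$. So item (2) follows from \eqref{rho} and uniqueness.

\section{The determining form}

We prove item (4) of Theorem \ref{thm:main}, following \cite{Form2,FJLT}. By item (2), $J\cK\subset\mathcal B\subset\{|v|_X<4\rho\}$. By item (3) and \eqref{interp}, the function $\Theta(v)=|v-JW(v)|_0^2$ is bounded and Lipschitz on $\mathcal B$. Hence so is the vector field in \eqref{form}.

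The solution starting at $v_0\in\mathcal B$ is $v(t)=Ju^*+\theta(t)(v_0-Ju^*)$, where
\[
\theta'=-\Theta\big(Ju^*+\theta(v_0-Ju^*)\big)\,\theta,\qquad\theta(0)=1 .
\]
The function $\theta$ is nonincreasing and stays in $[0,1]$. So $v(t)$ remains in $\mathcal B$ for all $t\ge0$ and converges, necessarily to a steady state.

At a steady state, either $v=Ju^*$ or $v=JW(v)$. In the second case the feedback term vanishes, and $w=W(v)$ solves \eqref{NLS}. As $w\in C_b^1(\R,H^1)$, the equation gives $w\in C_b(\R,H^2)$. Thus $v\in J\cK$ in both cases. Conversely, the identity $W(Ju)=u$ shows that every $Ju$ with $u\in\cK$ is a steady state, and that $u\mapsto Ju$ is injective. \qed

\section{The determining modes property}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Choose any $\mu$ satisfying \eqref{mu}, and rescale so that \eqref{unit} and \eqref{small} hold. Let $\delta=u-\tilde u$. Since $J\delta=0$, it solves \eqref{lin} with $g=0$ and with the coefficients \eqref{VU} formed from $u$ and $\tilde u$. By \eqref{rho}, these satisfy the hypothesis of Corollary \ref{cor:slow} with $K$ depending only on $\eps$. As $\delta$ is bounded on $\R$, it vanishes.
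\end{proof}

\begin{remark}\label{rk:steady}
Among steady states the sharp exponent is $1$. Let $u$ be steady, and put $e=|u_x|^2+\frac12|u|^4$. Then $|(\sqrt e)_x|\le|f-i\gamma u|$, and $\int e\le\frac32R^2\|u\|_{L^\infty}^2+\gamma R^2$. Hence
\[
\|u\|_{L^\infty}^2\le CL^{-1/2}R\big(\|u\|_{L^\infty}+\sqrt\gamma\big)+CL^{1/2}\gamma R .
\]
If $G\ge1+(\gamma L^2)^2$, this gives $L^2\|u\|_{L^\infty}^2\le CG$. By \eqref{VU}, the difference of two steady states then satisfies $L^2\|\delta_x\|^2\le CG\|\delta\|^2$. So $m\ge C\sqrt G$ modes separate the steady states, which matches Theorem \ref{thm:lower}(1). We do not know whether this many separate all of $\cK$.
\end{remark}

\section{Optimality of the resolution}

By scaling we take $L=2\pi$. Put
\[
D=\gamma+\mu P_m,\qquad\Phi(w)=w_{xx}+|w|^2w+iDw .
\]
The stationary feedback equation is $\Phi(w)=f+i\mu v$. We find a bump of width $1/d$ and mass $O(d)$ at which it degenerates.

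\begin{lemma}\label{lem:deg}
Let $d\ge1$ be an integer with $3d\le m$, $\gamma\le d^2$ and $\min\{m,\sqrt\mu\}\le6d$. There are a real trigonometric polynomial $w_*$ of degree $d$ and a function $e\in H_m$ with the following properties. With $C$ absolute,
\begin{equation}\label{wstar}
\|w_*\|\le Cd^{1/2},\qquad\|\partial_x^2w_*+w_*^3+i\gamma w_*\|\le Cd^{5/2}.
\end{equation}
Moreover, there is no family $w_\eta\in H^1$ with $\Phi(w_\eta)=\Phi(w_*)+\eta e$ and $\|w_\eta-w_*\|=O(\eta)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
Let $F_d(x)=(2d+1)^{-1}\sum_{|j|\le d}e^{ijx}$. Then $\|F_d\|^2=2\pi/(2d+1)$, and for $|x|\le\pi$,
\[
|F_d(x)|\le\min\{1,2/(d|x|)\},\qquad|F_d(x)-1|\le\min\{2,d|x|\} .
\]
Let $K$ be a large absolute integer, and put $\nu=K^2d$. For $0\le\theta\le\nu/\sqrt2$, put
\[
\phi=\theta F_d,\qquad\cL_+=\partial_x^2+3\phi^2,\qquad\cL_-=\partial_x^2+\phi^2 .
\]
Every such $\phi$ satisfies \eqref{wstar}. For real $\delta_1,\delta_2$,
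\begin{equation}\label{dPhi}
\Phi'(\phi)(\delta_1+i\delta_2)=\cL_+\delta_1-D\delta_2+i(\cL_-\delta_2+D\delta_1).
\end{equation}

\emph{Step 1: $\Phi'(\phi)$ has a kernel for some $\theta>0$.} The kernel consists of the critical points of the real quadratic form
\[
\mathcal Q=\langle\cL_+\delta_1,\delta_1\rangle-\langle\cL_-\delta_2,\delta_2\rangle-2(D\delta_1,\delta_2).
\]
Substituting $\delta_1=4y-3z$ and $\delta_2=3y+4z$, with real $y,z\in H^1$, gives
\begin{equation}\label{Q}
\begin{aligned}
\mathcal Q={}&39\|\phi y\|^2-7\|y_x\|^2-24(Dy,y)\\
&-2\big\langle24(y_{xx}+2\phi^2y)+7Dy,\,z\big\rangle+7\|z_x\|^2+11\|\phi z\|^2+24(Dz,z).
\end{aligned}
\end{equation}
This is coercive in $z$. So $\mathcal Q_\theta(y)=\min_z\mathcal Q$ is a bounded quadratic form on $H^1$, continuous in $\theta$ in norm. It is bounded above by the first line of \eqref{Q}. Since $H^1\subset L^2$ is compact, $\lambda(\theta)=\sup_{\|y\|=1}\mathcal Q_\theta(y)$ is attained. It is continuous in $\theta$, because the maximizers are uniformly bounded in $H^1$. Also $\lambda(0)\le-24\gamma<0$.

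Now take $\theta=\nu/\sqrt2$ and $y=F_{Kd}(x)\cos\nu x$. The frequencies $j$ of $y$ satisfy $\big||j|-\nu\big|\le Kd$. We have $\|y\|^2=\pi/(2Kd+1)$ and
\[
\|(F_d-1)y\|^2\le C\int_{\R}\frac{\min\{1,d^2x^2\}}{K^2d^2x^2}\,dx\le\frac C{K^2d}\le\frac CK\|y\|^2 .
\]
If $m\le6d$, then $P_my=0$. Otherwise $\mu\le36d^2$. In both cases $\|Dy\|\le37d^2\|y\|$. Altogether,
\[
\|y_{xx}+\nu^2y\|+\|(2\phi^2-\nu^2)y\|+\|Dy\|\le CK^{-1/2}\nu^2\|y\| .
\]
So the first line of \eqref{Q} is at least $(\frac{25}2-CK^{-1/2})\nu^2\|y\|^2$. The function paired with $z$ in the second line has norm at most $CK^{-1/2}\nu^2\|y\|$, and its frequencies satisfy $|j|\ge\nu/2$. That line is therefore at least
\[
7\|z_x\|^2-CK^{-1/2}\nu\|y\|\|z_x\|\ge-CK^{-1}\nu^2\|y\|^2 .
\]
Thus $\lambda(\nu/\sqrt2)>0$ if $K$ is large.

Hence $\lambda(\theta)=0$ for some $\theta>0$, and we let $w_*=\theta F_d$. A maximizer $y$ and the corresponding minimizer $z$ give a nonzero critical point of $\mathcal Q$. That is, they give $\delta=\delta_1+i\delta_2\ne0$ with
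\begin{equation}\label{ker}
\cL_+\delta_1=D\delta_2,\qquad\cL_-\delta_2=-D\delta_1 .
\end{equation}

\emph{Step 2: $P_m\delta\ne0$.} Suppose otherwise, and let $j>m$ be the least positive integer with $(\hat\delta_1(j),\hat\delta_2(j))\ne0$. The functions $\delta_1,\delta_2$ are real, so all their Fourier coefficients of index in $(-j,j)$ vanish. Take the coefficient of index $j-2d$ in \eqref{ker}. Since $j>2d$, it reduces to
\[
\widehat{w_*^2}(-2d)\,\hat\delta_1(j)=\widehat{w_*^2}(-2d)\,\hat\delta_2(j)=0 .
\]
This is a contradiction, because $w_*$ has degree exactly $d$.

\emph{Step 3.} By \eqref{dPhi} and \eqref{ker}, $\re\langle\Phi'(w_*)\psi,\bar\delta\rangle=0$ for all $\psi\in H^1$. Let $e=P_m\bar\delta\ne0$, and suppose that a family $w_\eta$ exists. It is bounded in $H^1$, because
\[
\|\partial_xw_\eta\|^2=\|w_\eta\|_{L^4}^4-\re(\Phi(w_\eta),w_\eta)=O\big(1+\|w_\eta\|_{H^1}\big).
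\]
Therefore $\Phi(w_\eta)-\Phi(w_*)-\Phi'(w_*)(w_\eta-w_*)$ is $O(\eta^2)$ in $L^1$. Pairing with $\bar\delta\in L^\infty$ gives $\eta\|e\|^2=O(\eta^2)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In (1) and (2) we have $f=i\gamma Ne^{iNx}$, $R^2=2\pi N^2$ and $1+\gamma\le c_2N^2$. We start from the familiar bistability of plane waves (compare \cite{LL}). For $\sigma>0$ consider
\begin{equation}\label{plane}
(|\alpha|^2-N^2+i\sigma)\alpha=i\sigma N .
\end{equation}
Its solutions correspond, through $y=|\alpha|^2$, to the positive roots of
\[
(y-N^2)(y^2-N^2y+\sigma^2)=0 .
\]
If $2\sigma<N^2$, there are three solutions, and all satisfy $\|\alpha e^{iNx}\|\le R$.

(1) Take $\sigma=\gamma$. The three functions $\alpha e^{iNx}$ are steady states of \eqref{NLS}, and $P_m$ annihilates them when $m<N$.

(2) If $m<N$, these three functions solve \eqref{feed} with $v=0$, for every $\mu$. If $m\ge N$ and $2(\gamma+\mu)<N^2$, take $v=Ne^{iNx}$. Then \eqref{plane} with $\sigma=\gamma+\mu$ again gives three stationary solutions.

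In the remaining case $m\ge N$ and $\mu\ge N^2/4$. Put $d=\lfloor\frac13\min\{m,\sqrt\mu\}\rfloor$. For $c_2\le1/144$ we have $d\ge N/12\ge1$ and $\gamma\le d^2$, so Lemma \ref{lem:deg} applies. The function $w_*$ is a stationary solution of \eqref{feed} for
\[
v_*=w_*+\frac1{i\mu}\big(\partial_x^2w_*+w_*^3+i\gamma w_*-f\big).
\]
This belongs to $H_m$, because $3d\le m$ and $N\le m$. By \eqref{wstar} and the inequalities $d^2\le\mu$ and $d\le c_2G$,
\[
\|w_*\|+\|v_*\|\le C\sqrt d+\frac{\gamma R}\mu\le\big(C\sqrt{c_2}+4c_2\big)R<R
\]
if $c_2$ is small. If the assertion in (2) were true, its solution for $v_*$ would be $w_*$. Its solutions for $v_*+\eta e/(i\mu)$ would then form a family excluded by the lemma.

(3) Apply Lemma \ref{lem:deg} with $d=\lfloor m/3\rfloor$ and $\gamma=d^2$. Put $u^*=w_*$ and $f=\partial_x^2w_*+w_*^3+i\gamma w_*$. By \eqref{wstar}, $R^2\le Cd$, so $\kappa\le Cd$. This gives the two stated bounds. Finally $\Phi(u^*)=f+i\mu P_mu^*$, and the data $P_mu^*+\eta e/(i\mu)$ lead to the same contradiction.
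\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

\bibitem{AT} A. Azouani and E. S. Titi, Feedback control of nonlinear dissipative systems by finite determining parameters -- a reaction-diffusion paradigm, arXiv:1301.6992.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{Form1} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, A determining form for the 2D Navier--Stokes equations -- the Fourier modes case, \emph{J. Math. Phys.} 53 (2012), 115623.

\bibitem{Form2} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, A unified approach to determining forms for the 2D Navier--Stokes equations -- the general interpolants case, \emph{Uspekhi Mat. Nauk} 69 (2014), no. 2, 177--200.

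\bibitem{FJLT} C. Foias, M. S. Jolly, D. Lithio and E. S. Titi, One-dimensional parametric determining form for the two-dimensional Navier--Stokes equations, \emph{J. Nonlinear Sci.} 27 (2017), 1513--1529.

\bibitem{FMT} C. Foias, O. Manley and R. Temam, Modelling of the interaction of small and large eddies in two dimensional turbulent flows, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 22 (1988), 93--118.

\bibitem{FP} C. Foias and G. Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

\bibitem{Gh} J.-M. Ghidaglia, Finite dimensional behavior for weakly damped driven Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 365--405.

\bibitem{Gh2} J.-M. Ghidaglia, Explicit upper and lower bounds on the number of degrees of freedom for damped and driven cubic Schr\"odinger equations, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 23 (1989), 433--443.

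\bibitem{GMR} N. Glatt-Holtz, V. R. Martinez and G. H. Richards, On the long-time statistical behavior of smooth solutions of the weakly damped, stochastically-driven KdV equation, arXiv:2103.12942.

\bibitem{Goubet} O. Goubet, Regularity of the attractor for a weakly damped nonlinear Schr\"odinger equation, \emph{Appl. Anal.} 60 (1996), 99--119.

\bibitem{HR} J. K. Hale and G. Raugel, Regularity, determining modes and Galerkin methods, \emph{J. Math. Pures Appl.} 82 (2003), 1075--1136.

\bibitem{JST} M. S. Jolly, T. Sadigov and E. S. Titi, A determining form for the damped driven nonlinear Schr\"odinger equation -- Fourier modes case, \emph{J. Differential Equations} 258 (2015), 2711--2744; arXiv:1406.2626.

\bibitem{JST2} M. S. Jolly, T. Sadigov and E. S. Titi, Determining form and data assimilation algorithm for weakly damped and driven Korteweg--de Vries equation -- Fourier modes case, arXiv:1510.02730.

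\bibitem{KKZ} V. Kalantarov, A. Kostianko and S. Zelik, Determining functionals and finite-dimensional reduction for dissipative PDEs revisited, arXiv:2111.04125.

\bibitem{LL} L. A. Lugiato and R. Lefever, Spatial dissipative structures in passive optical systems, \emph{Phys. Rev. Lett.} 58 (1987), 2209--2211.

\bibitem{Mol} L. Molinet, Global attractor and asymptotic smoothing effects for the weakly damped cubic Schr\"odinger equation in $L^2(\mathbb T)$, arXiv:0806.4578.

\bibitem{OT} M. Oliver and E. S. Titi, Analyticity of the attractor and the number of determining nodes for a weakly damped driven nonlinear Schr\"odinger equation, \emph{Indiana Univ. Math. J.} 47 (1998), 49--73.

\bibitem{Wang} X. Wang, An energy equation for the weakly damped driven nonlinear Schr\"odinger equations and its application to their attractors, \emph{Physica D} 88 (1995), 167--175.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Soviet Phys. JETP} 34 (1972), 62--69.

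\end{thebibliography}
\end{document}
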